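\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A sharp spectral F\"uredi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
A bipartite graph is called $2$-bounded if all vertices on one side have degree at most two. In 1991, F\"uredi proved that every such graph $F$ has Tur\'an number $O(n^{3/2})$. We determine the leading constant for every $F$, both for the number of edges and for the spectral radius. If $F$ contains $K_{2,t}$ but not $K_{2,t+1}$, where $t\geq2$, then its Tur\'an number is $(\frac12\sqrt{t-1}+o(1))n^{3/2}$. The maximum spectral radius of an $F$-free graph of order $n$ is $(\lambda(F)+o(1))\sqrt n$ for an explicit constant $\lambda(F)$. We also show that complete bipartite graphs are asymptotically spectral extremal for every forbidden family that allows all stars and has Tur\'an number $o(n^{3/2}/\sqrt{\log n})$. This hypothesis is best possible, and it replaces the linear bound required by Byrne, Desai and Tait.

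\section{Introduction}

For a graph or a family of graphs $\cF$, the \emph{Tur\'an number} $\ex(n,\cF)$ is the largest size of an $n$-vertex graph with no subgraph in $\cF$. A conjecture of Erd\H{o}s and Simonovits predicts that $\ex(n,F)\sim cn^{\alpha}$, for suitable $c$ and $\alpha$, whenever $F$ is bipartite and has a cycle. The constant $c$ is known for very few graphs, the main examples being $K_{2,t}$ and $K_{3,3}$ (see \cite{FS}).

We call a bipartite graph \emph{$2$-bounded} if it has a bipartition $(P,Q)$ in which every vertex of $Q$ has degree at most two. This class contains $K_{2,t}$, the even cycles, and the graphs obtained from arbitrary multigraphs by subdividing each edge once. F\"uredi proved the following two results.

\begin{theorem}[\cite{F91,F96}]\label{thm1.1}
If $F$ is $2$-bounded, then $\ex(n,F)=O(n^{3/2})$. For every integer $c\geq1$, we have $\ex(n,K_{2,c+1})=(\frac12\sqrt c+o(1))n^{3/2}$.
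\end{theorem}

Alon, Krivelevich and Sudakov \cite{AKS} gave another proof of the first statement. In both proofs the constant grows with the order of $F$. Conlon and Lee \cite{CL} showed that the exponent can be lowered when $F$ has no $C_4$, and Janzer \cite{J} improved their bound.

Let $\rho(G)$ be the \emph{spectral radius} of the adjacency matrix of $G$. We write $\spex(n,\cF)$ for its maximum over $\cF$-free graphs of order $n$, and call the graphs attaining it \emph{spectral extremal}. Nikiforov \cite{N1} began the systematic study of the following problem.

\begin{prob}\label{prob1}
Determine $\spex(n,F)$ for a given graph $F$.
\end{prob}

Suppose that $\cF$ has a bipartite member. Let $k(\cF)$ be the largest $k$ such that $K_{k,m}$ is $\cF$-free for all $m$. We always assume that $k=k(\cF)\geq1$, which only excludes subgraphs of stars. The graph $K_{k,n-k}$ gives $\spex(n,\cF)\geq\sqrt{k(n-k)}$.

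The main tool for matching upper bounds is the leading-eigenvector method of Tait and Tobin \cite{TT} and of Cioab\u{a}, Desai and Tait \cite{CDT}. Our starting point is the form it takes in the spectral Erd\H{o}s--P\'osa theorem of Zhai and Liu \cite{ZL}. They cut the vertex set at several thresholds of the Perron vector and apply an edge bound to the resulting subsets. This isolates a few vertices of nearly full degree, and an edge switching finishes the proof. Byrne, Desai and Tait \cite{BDT} used the same method to prove a general theorem: if $\ex(n,\cF)=O(n)$ and some further conditions hold, then the spectral extremal graphs contain $K_{k,n-k}$.

Bipartite graphs with a cycle have superlinear Tur\'an numbers, and they have been treated one family at a time. Examples are $K_{2,t}$ \cite{N2}, even cycles \cite{CDT,KLS}, disjoint cycles of a given length \cite{FZL} and intersecting even cycles \cite{D}. This leaves the following case of Problem \ref{prob1}.

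\begin{prob}\label{prob2}
What are the leading constants of $\ex(n,F)$ and $\spex(n,F)$ for a $2$-bounded graph $F$? For general families, how fast may $\ex(n,\cF)$ grow before $K_{k,n-k}$ ceases to be asymptotically optimal?
\end{prob}

We answer both questions. For $j\geq0$, let $c_j=c_j(F)$ be the largest integer $c\geq1$ such that $F-J$ contains $K_{2,c+1}$ for every set $J$ of at most $j$ vertices. If there is no such integer, put $c_j=0$. Since $F$ has a colour class of size $k+1$, where $k=k(F)$, we have $c_k=0$. Define
\begin{equation}\label{lam}
\lambda(F)=\max_{0\leq j\leq k}\frac{\sqrt{c_j}+\sqrt{c_j+4j}}2 .
\end{equation}

\begin{theorem}\label{thm1.2}
Let $F$ be a $2$-bounded graph with $k=k(F)\geq1$. Then
$$\ex(n,F)=\Big(\frac{\sqrt{c_0}}2+o(1)\Big)n^{3/2}\qquad\text{and}\qquad \spex(n,F)=\big(\lambda(F)+o(1)\big)\sqrt n .$$
If the maximum in \eqref{lam} is attained only at $j=k$, then for large $n$ every spectral extremal graph contains $K_{k,n-k}$.
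\end{theorem}

Thus the Tur\'an number depends, to leading order, only on the largest $K_{2,t}$ in $F$. In particular, the Erd\H{o}s--Simonovits conjecture holds for every $2$-bounded graph containing $C_4$. The maximum in \eqref{lam} can occur strictly between $0$ and $k$. For two disjoint copies of $K_{2,3}$, the terms $j=0$ and $j=k=3$ are $\sqrt2$ and $\sqrt3$, while $j=1$ gives $\lambda(F)=(\sqrt2+\sqrt6)/2$.

\begin{theorem}\label{thm1.3}
Let $\cF$ be a family with $\ex(n,\cF)=o(n^{3/2}/\sqrt{\log n})$ and $k=k(\cF)\geq1$. Then
$$\spex(n,\cF)=(1+o(1))\sqrt{kn}.$$
If $\cF$ is finite, then for large $n$ every spectral extremal graph contains $K_{k,n-k}$. On the other hand, there is an infinite family with $k\geq1$ and $\ex(n,\cF)=O(n^{3/2}/\sqrt{\log n})$ such that $\spex(n,\cF)\geq\sqrt{(k+1)n}$ for infinitely many $n$.
\end{theorem}

Once $K_{k,n-k}$ is found, the extremal graph is often easy to identify. Let $\Theta_{\ell,t}$ consist of $t$ internally disjoint paths of length $\ell$ with the same ends. Let $S^+_{n,k}$ be the join of $K_k$ with a graph having $n-k$ vertices and one edge. The case $t=2$ below is part of the spectral even cycle theorem \cite{CDT}.

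\begin{cor}\label{cor1.1}
Let $\ell\geq5$, $t\geq2$ and $k=k(\Theta_{\ell,t})$. For large $n$, the unique spectral extremal graph for $\Theta_{\ell,t}$ is $S^+_{n,k}$.
\end{cor}

In \cite{ZL}, the edges between vertices with small Perron components contribute only an error term. For $2$-bounded graphs they can contribute to the main term. We therefore divide the small components into further levels and prove a sharp bound for the edge densities between the levels (Lemmas \ref{lem2.4} and \ref{lem2.5}).

Theorem \ref{thm1.2} is proved in Section \ref{se2}, and Theorem \ref{thm1.3} and its corollary in Section \ref{se3}. Section \ref{se4} describes what remains open.

\section{Proof of Theorem \ref{thm1.2}}\label{se2}

Asymptotic notation refers to sequences of graphs $G$ whose order $n$ tends to infinity. We write $A$ for the adjacency matrix of $G$. A \emph{Perron vector} is a nonnegative unit eigenvector for $\rho(G)$. For a vector $z$, we denote by $\|z\|$ and $\|z\|_1$ its Euclidean and $\ell_1$ norms, and by $z_S$ the vector equal to $z$ on $S$ and zero elsewhere. Put $e(S,S')=\one_S^TA\one_{S'}$ and $w(u,v)=|N(u)\cap N(v)|$, so that $w(u,u)=d(u)$.

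In this section $F$ is $2$-bounded with bipartition $(P,Q)$, and $f=|V(F)|$, $k=k(F)$, $\lambda=\lambda(F)$.

\begin{lemma}\label{lem2.1}
We have $\ex(n,F)\geq(\frac12\sqrt{c_0}-o(1))n^{3/2}$ and $\spex(n,F)\geq(\lambda-o(1))\sqrt n$.
\end{lemma}

\begin{proof}
Suppose that $c_j\geq1$. By Theorem \ref{thm1.1}, there is a $K_{2,c_j+1}$-free graph of order $n-j$ and average degree $\bar d=(1+o(1))\sqrt{c_jn}$. Its join with $j$ independent vertices is $F$-free by the definition of $c_j$. The case $j=0$ gives the first bound. Testing with vectors constant on the two parts shows that the join has spectral radius at least $\frac12\big(\bar d+\sqrt{\bar d^2+4j(n-j)}\big)$. The terms of \eqref{lam} with $c_j=0$ are at most $\sqrt k$, and $K_{k,n-k}$ accounts for them.
\end{proof}

The next lemma takes the place of the edge bound used in \cite{ZL}. The idea of counting light pairs inside neighbourhoods comes from \cite{CL,J}.

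\begin{lemma}\label{lem2.2}
If $G$ is $F$-free of order $n\geq f$ and $z$ is a nonnegative vector, then
\begin{equation}\label{eq2}
\|Az\|^2\leq f\sum_u d(u)z_u^2+f^2\|z\|_1^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq3}
\rho(G)^2\leq2f^2n,\qquad \sum_u d(u)^2\leq2f^2n^2,\qquad \sum_{u,v}w(u,v)^2\leq3f^3n^2 .
\end{equation}
\end{lemma}

\begin{proof}
Call a pair of distinct vertices $u,v$ \emph{heavy} if $w(u,v)\geq f$, and \emph{light} otherwise. There are no $f$ pairwise heavy vertices, since we could place $P$ among them and embed $Q$ greedily.

The Motzkin--Straus theorem \cite{MS} states that, in a graph of clique number at most $f$, the sum of $z_uz_v$ over ordered adjacent pairs is at most $(1-1/f)\|z\|_1^2$. Applying it to the heavy pairs in a set $Y$ gives
\begin{equation}\label{eq4}
\|z_Y\|_1^2\leq f\sum_{u\in Y}z_u^2+f\sum_{(u,v)\in Y^2\ \mathrm{light}}z_uz_v .
\end{equation}
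Sum \eqref{eq4} over the sets $Y=N(b)$ with $b\in V(G)$. Each light pair is counted fewer than $f$ times, so \eqref{eq2} follows. Taking $z$ to be a Perron vector, and then $z=\one$, gives the first two bounds in \eqref{eq3}.

Finally, take $z=\one$ and sum \eqref{eq4} over $Y=N(b)\cap N(b')$ for all $(b,b')\in V(G)^2$. We obtain
$\sum_{b,b'}w(b,b')^2\leq f\sum_ud(u)^2+f^3n^2\leq3f^3n^2$.
\end{proof}

\begin{lemma}\label{lem2.3}
Let $\Gamma$ be a sequence of graphs with $\Theta(n)$ vertices and $o(n^f)$ copies of $K_f$. Along a subsequence, $\Gamma$ has a set of $\Omega(n)$ vertices spanning $o(n^2)$ edges.
\end{lemma}

\begin{proof}
Let $m\geq2$ be the least integer such that, along some subsequence, a set $Y$ of size $\Omega(n)$ spans $o(n^m)$ copies of $K_m$. Suppose that $m\geq3$. By minimality, $Y$ spans $\Omega(n^2)$ edges. Hence $\Omega(n)$ of its vertices have $\Omega(n)$ neighbours in $Y$. One of these vertices lies in $o(n^{m-1})$ of the copies of $K_m$, and its neighbourhood in $Y$ contradicts the choice of $m$.
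\end{proof}

The constants $c_j$ enter through the following lemma.

\begin{lemma}\label{lem2.4}
Let $G$ be $F$-free, and let $U$ be a set of vertices of degree $O(\sqrt n)$. Let $T$ be a set of $j\leq k$ vertices outside $U$. Suppose that every vertex of $X\subseteq U$ has at least $f$ neighbours that are adjacent to all of $T$. Then every nonnegative vector $z$ supported on $U$ with entries $O(1)$ satisfies
$$\one_X^TAz\leq\sqrt{c_j}\,|X|\,\|z\|+o(n^{3/2}).$$
\end{lemma}

\begin{proof}
Write $c=c_j$. There is a set $J_0$ of at most $j$ vertices such that $F-J_0$ has no $K_{2,c+2}$. Replace each vertex of $J_0\cap Q$ by one of its neighbours, or drop it if it is isolated. This gives a set $J\subseteq P$ with $|J|\leq j$. Two vertices of $P\setminus J$ have no common neighbour in $J_0$, so they have at most $c+1$ common neighbours in $F$.

Suppose that, along a subsequence, $\one_X^TAz\geq\sqrt c\,|X|\|z\|+2\delta n^{3/2}$ for a fixed $\delta>0$. Since $(Az)_v=O(\sqrt n)$ on $X$, the set
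$$X'=\{v\in X:(Az)_v\geq\sqrt c\,\|z\|+\delta\sqrt n\}$$
has size $\Omega(n)$. Define a graph $\Gamma$ on $X'$ by joining two vertices if they have at least $c+1$ common neighbours in $U$.

We claim that every $f$-clique $C$ of $\Gamma$ contains an edge of $G$ or three vertices with a common neighbour in $U$. Otherwise, map $J$ into $T$ and $P\setminus J$ into $C$ injectively. The common neighbourhoods in $U$ of the pairs of $C$ are disjoint from each other and from $C\cup T$. So they can receive all vertices of $Q$ with two neighbours in $P\setminus J$. Every other vertex of $Q$ has at most one neighbour in $P\setminus J$, and the hypothesis on $X$ gives it at least $f$ possible images. We can therefore complete a copy of $F$ greedily, a contradiction.

The set $U$ spans $O(n^{3/2})$ edges, and $O(n^{5/2})$ of its triples have a common neighbour in $U$. Thus $\Gamma$ has $O(n^{f-1/2})$ copies of $K_f$. By Lemma \ref{lem2.3}, we may assume that some $Y\subseteq X'$ of size $\Omega(n)$ spans $o(n^2)$ edges of $\Gamma$.

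Now $\|(A\one_Y)_U\|^2$ is the sum of $|N(u)\cap N(v)\cap U|$ over $(u,v)\in Y^2$. All but $o(n^2)$ terms are at most $c$. By the Cauchy--Schwarz inequality and the last bound in \eqref{eq3}, the exceptional terms have sum $o(n^2)$. Hence
$$|Y|\big(\sqrt c\,\|z\|+\delta\sqrt n\big)\leq\one_Y^TAz\leq\|(A\one_Y)_U\|\,\|z\|\leq\big(\sqrt c+o(1)\big)|Y|\,\|z\| .$$
This is impossible because $\|z\|=O(\sqrt n)$.
\end{proof}

Different parts of $G$ may correspond to different values of $j$. The next inequality shows that such a mixture gains nothing.

\begin{lemma}\label{lem2.5}
Let $\beta_i>0$ and $h_i\in[0,1]$ be finitely many numbers with $\sum_i\beta_i\leq1$. Let $K$ and $M$ be symmetric nonnegative matrices with $M_{il}\leq\min\{h_i,h_l\}$. Put
$$\kappa_i=\Big(\sum_l\beta_lK_{il}^2\Big)^{1/2},\qquad \Lambda=\Big(\sum_{i,l}\beta_i\beta_l(K_{il}+M_{il})^2\Big)^{1/2}.$$
Suppose that $\eta\geq0$ and that $\kappa_i+h_l\leq1-\eta$ whenever $K_{il}>0$. Then
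$$\Lambda^2\leq1-2\eta\sum_i\beta_i\kappa_i\qquad\text{and}\qquad\Lambda^2\leq2\sum_i\beta_i\kappa_i+\sum_{i,l}\beta_i\beta_lM_{il}^2 .$$
\end{lemma}

\begin{proof}
Put $a_i=1-\kappa_i\in[0,1]$. If $K_{il}>0$, then $M_{il}\leq h_l\leq a_i-\eta$. Also $\sum_l\beta_lK_{il}\leq\kappa_i$. Therefore
\begin{equation}\label{eq5}
\Lambda^2\leq\sum_i\beta_i\big(\kappa_i^2+2\kappa_i(a_i-\eta)\big)+\sum_{i,l}\beta_i\beta_lM_{il}^2 ,
\end{equation}
which gives the second bound. The last sum in \eqref{eq5} is at most $\sum_i\beta_ih_i^2$. Since $(\kappa_i+a_i)^2=1$, the first bound will follow from
\begin{equation}\label{eq6}
\sum_i\beta_ih_i^2\leq\sum_i\beta_ia_i^2 .
\end{equation}
For $\theta\in[0,1)$, let $I=\{i:a_i\leq\theta<h_i\}$ and $I'=\{l:h_l\leq\theta<a_l\}$. If $i\in I$ and $K_{il}>0$, then $h_l\leq a_i$ and $h_i\leq a_l$, so $l\in I'$. Consequently,
$$(1-\theta)^2\sum_{i\in I}\beta_i\leq\sum_{i\in I}\beta_i\kappa_i^2=\sum_{i\in I,\,l\in I'}\beta_i\beta_lK_{il}^2\leq\sum_{l\in I'}\beta_l\kappa_l^2\leq(1-\theta)^2\sum_{l\in I'}\beta_l .$$
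It follows that $\sum_{h_i>\theta}\beta_i\leq\sum_{a_i>\theta}\beta_i$. Multiplying by $2\theta$ and integrating over $[0,1)$ proves \eqref{eq6}.
\end{proof}

The last lemma is a version of the switching step of \cite{TT,ZL} in which all exceptional vertices are moved at once. It will be used again in Section \ref{se3}.

\begin{lemma}\label{lem2.6}
Let $\cF$ be a finite family with $k=k(\cF)\geq1$ and $\spex(m,\cF)\leq C\sqrt m$ for all $m$. Suppose that $G$ is spectral extremal and that some $k$ vertices have $n-o(n)$ common neighbours. Then $G$ contains $K_{k,n-k}$ for large $n$.
\end{lemma}

\begin{proof}
Let $R$ be the set of these $k$ vertices, $B$ their common neighbourhood, and $E=V(G)\setminus(R\cup B)$. Choose $s$ such that $K_{k+1,s}$ is not $\cF$-free. Every vertex outside $R$ has fewer than $s$ neighbours in $B$.

Let $A^*$ be the adjacency matrix of the complete bipartite graph between $R$ and $B\cup E$. The difference $A-A^*$ comes from $G[R]$, the bounded-degree graph $G[B]$, the graph $G[E]$, and $O(|E|)$ other pairs. Since $\rho(G[E])\leq C\sqrt{|E|}$, its operator norm is $o(\sqrt n)$. The eigenvalues of $A^*$ are $\pm\sqrt{k(n-k)}$ and $0$. Hence a Perron vector $x$ of $G$ is at distance $o(1)$ from that of $A^*$. Writing $z=x_E$, we get
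$$\min_{u\in R}x_u=(2k)^{-1/2}+o(1),\qquad\max_{v\in B}x_v=o(1),\qquad\|z\|=o(1).$$

List $E$ in decreasing order of $x$, and cut the list into blocks of sizes $1,2,4,\ldots$, the last possibly shorter. Let $z^{(l)}$ be the restriction of $z$ to block $l\geq0$. Then $\|z^{(0)}\|\leq\|z\|_1$, and $2^{l/2}\|z^{(l)}\|\leq2\|z^{(l-1)}\|_1$ for $l\geq1$. Blocks $0,\ldots,l$ induce a graph of spectral radius at most $C2^{(l+1)/2}$. Thus
$$z^TAz\leq2C\sum_l2^{(l+1)/2}\|z^{(l)}\|\,\|z\|=O(\|z\|_1\|z\|).$$

Suppose that $E\neq\varnothing$. Obtain $G'$ by deleting all edges meeting $E$ and then joining $E$ completely to $R$. This graph is $\cF$-free, since in any copy of a member of $\cF$ the vertices of $E$ could be replaced by unused vertices of $B$. Each vertex of $E$ gains a neighbour in $R$, so
$$x^T(A(G')-A)x\geq2\|z\|_1\Big(\min_{u\in R}x_u-s\max_{v\in B}x_v\Big)-z^TAz\geq(2k)^{-1/2}\|z\|_1 .$$
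As $G$ is extremal, $z=0$ and $x$ is a Perron vector of $G'$. But $(A(G')x)_v>0=x_v$ for $v\in E$, a contradiction.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm1.2}.}
The lower bounds are in Lemma \ref{lem2.1}. Fix a small $\varepsilon>0$. Below, $n$ is large in terms of $\varepsilon$, and constants in $O(\cdot)$ depend only on $F$.

We begin with the number of edges. Let $G$ be $F$-free and let $U$ be the set of vertices of degree at most $\sqrt{n/\varepsilon}$. By \eqref{eq3}, the other vertices have degree sum at most $2f^2\sqrt\varepsilon\,n^{3/2}$. Apply Lemma \ref{lem2.4} with $T=\varnothing$, $z=\one_U$ and $X=\{v\in U:d(v)\geq f\}$. It gives $e(U,U)\leq(\sqrt{c_0}+o(1))n^{3/2}$. Letting $\varepsilon\to0$ proves the formula for $\ex(n,F)$.

From now on $G$ is spectral extremal, with Perron vector $x$ and $\rho=\rho(G)\geq(\lambda-o(1))\sqrt n$. Define
\begin{align*}
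R&=\{v:x_v>\varepsilon\},\\
R'&=\{v\notin R:x_v>1/\sqrt{\varepsilon n}\ \text{ or }\ d(v)>\sqrt{n/\varepsilon}\},
\end{align*}
and let $U=V(G)\setminus(R\cup R')$. Put $y=x_U$ and $T_v=N(v)\cap R$.

\medskip\noindent{\bf Claim 1.} {\it We have $\|y\|^2\geq\frac13$ and}
\begin{equation}\label{eq7}
\rho\|y\|^2=\sum_{u,v\in U}\Big(A_{uv}+\frac{|T_u\cap T_v|}{\rho}\Big)y_uy_v+O(\sqrt{\varepsilon n}).
\end{equation}

Clearly $|R|\leq\varepsilon^{-2}$, and $|R'|\leq3f^2\varepsilon n$ by \eqref{eq3}. Hence $\|x_{R'}\|_1^2=O(\varepsilon n)$. Since $\sum_{u\in R'}x_u^4\leq\varepsilon^2$, the Cauchy--Schwarz inequality and \eqref{eq3} give $\sum_{u\in R'}d(u)x_u^2=O(\varepsilon n)$. By \eqref{eq2},
$$\|Ax_{R'}\|=O(\sqrt{\varepsilon n}).$$
Also $\|(Ax_R)_R\|\leq|R|\leq\sqrt{\varepsilon n}$. Therefore
$$\rho=x^TAx\leq(x-y)^TA(x-y)+2y^TAx=O(\sqrt{\varepsilon n})+2\rho\|y\|^2,$$
so $\|y\|^2\geq\frac13$ when $\varepsilon$ is small. The eigenvalue equation also gives
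$$\rho\|y\|^2=y^TAy+x_R^TAy+O(\sqrt{\varepsilon n}),\qquad\|\rho x_R-(Ay)_R\|=O(\sqrt{\varepsilon n}).$$
As $\|Ay\|\leq\rho$, it follows that $x_R^TAy=\rho^{-1}\|(Ay)_R\|^2+O(\sqrt{\varepsilon n})$. Expanding $\|(Ay)_R\|^2$ yields \eqref{eq7}.

\medskip
We next divide $U$ according to its Perron components. Round each entry of $y$ up to a multiple of $\varepsilon/\sqrt n$, and call the result $\bar y$. Then $\|\bar y\|^2\leq\|y\|^2+3\varepsilon$. For $v\in U$, let $\mathcal T_v$ be the collection of sets $T\subseteq R$ such that $v$ has at least $f$ neighbours $u\in U$ with $T_u=T$. Partition $U$ into classes $V_i$ according to the triple $(\bar y_v,T_v,\mathcal T_v)$. On $V_i$, write $\bar y_v=t_i/\sqrt n$ and $T_v=T_i$.

The number of classes is bounded in terms of $\varepsilon$. After labelling the vertices of $R$ and passing to a subsequence, we may assume that the triple $(t_i,T_i,\mathcal T_v)$ of each class is fixed and that $|V_i|/n\to\beta_i$. The degree and component bounds on $U$ show that classes with $\beta_i=0$ contribute $o(\sqrt n)$ to the sum in \eqref{eq7}. We discard them. The others satisfy $|T_i|\leq k$, since $F\subseteq K_{k+1,f}$. Passing to a further subsequence, define
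$$K_{il}=\lim_{n\to\infty}\frac{\sqrt n\,e(V_i,V_l)}{\lambda|V_i||V_l|},\qquad M_{il}=\frac{|T_i\cap T_l|}{\lambda^2},\qquad h_i=\frac{|T_i|}{\lambda^2}.$$
Here $h_i\leq1$ because $\lambda^2\geq k$. Let $\kappa_i$ and $\Lambda$ be as in Lemma \ref{lem2.5}.

\medskip\noindent{\bf Claim 2.} {\it If $K_{il}>0$ and $j=|T_l|$, then $0<\kappa_i\leq\sqrt{c_j}/\lambda$.}

\medskip
Some vertex of $V_i$ has at least $f$ neighbours in $V_l$. Hence $T_l\in\mathcal T_v$ for every $v\in V_i$. Apply Lemma \ref{lem2.4} with $X=V_i$, $T=T_l$ and $z=\sum_mK_{im}\one_{V_m}$. We have
$$\one_X^TAz=(\lambda\beta_i\kappa_i^2+o(1))n^{3/2},\qquad\|z\|=(\kappa_i+o(1))\sqrt n .$$
Thus $\lambda\kappa_i^2\leq\sqrt{c_j}\,\kappa_i$, which proves the claim.

\medskip\noindent{\bf Claim 3.} {\it We have $\Lambda\leq1$ and $\rho\leq(\lambda\Lambda+O(\sqrt\varepsilon))\sqrt n$.}

\medskip
By \eqref{lam}, $\sqrt{c_j}/\lambda+j/\lambda^2\leq1$ for every $j\leq k$. So Claim 2 allows us to use Lemma \ref{lem2.5} with $\eta=0$, and $\Lambda\leq1$. Replace $y$ by $\bar y$ in the sum in \eqref{eq7}, and use $\rho\geq(\lambda-o(1))\sqrt n$. This bounds the sum by
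$$\lambda\sqrt n\Big(\sum_{i,l}\beta_i\beta_l(K_{il}+M_{il})t_it_l+o(1)\Big)\leq\lambda\sqrt n\Big(\Lambda\sum_i\beta_it_i^2+o(1)\Big),$$
where we used the Cauchy--Schwarz inequality. Since $\sum_i\beta_it_i^2\leq\|y\|^2+3\varepsilon+o(1)$, the claim follows from Claim 1.

\medskip
Every subsequence has a further subsequence satisfying Claim 3, and $\varepsilon$ is arbitrary. Hence $\spex(n,F)\leq(\lambda+o(1))\sqrt n$.

Finally, suppose that only $j=k$ attains the maximum in \eqref{lam}. Then $\lambda^2=k$, and there is $\eta=\eta(F)>0$ such that $\sqrt{c_j}/\lambda+j/\lambda^2\leq1-\eta$ for all $j<k$. As $c_k=0$, Claim 2 shows that $K_{il}>0$ implies $|T_l|<k$. So Lemma \ref{lem2.5} applies with this $\eta$.

Claim 3 gives $\Lambda\geq1-O(\sqrt\varepsilon)$. The two bounds of Lemma \ref{lem2.5} now yield, in turn,
$$\sum_i\beta_i\kappa_i=O(\sqrt\varepsilon)\qquad\text{and}\qquad\sum_{i,l}\beta_i\beta_lM_{il}^2\geq1-O(\sqrt\varepsilon).$$
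But $M_{il}\leq1-1/k$ unless $T_i$ and $T_l$ are the same $k$-set. Thus some $k$ vertices have $(1-O(\sqrt\varepsilon))n$ common neighbours. Again the initial subsequence and $\varepsilon$ are arbitrary, so some $k$ vertices have $n-o(n)$ common neighbours. Lemma \ref{lem2.6}, together with \eqref{eq3}, finishes the proof.
\hfill$\Box$

\section{Proof of Theorem \ref{thm1.3}}\label{se3}

All logarithms are to base $2$. We now use about $\log n$ thresholds of the Perron vector and apply an edge bound to each pair of levels. Related estimates for degree powers appear in \cite{FK,GLMP}.

\begin{lemma}\label{lem3.1}
Suppose that $\ex(n,\cF)=o(n^{3/2}/\sqrt{\log n})$ and $k=k(\cF)\geq1$. If $G$ is spectral extremal, then $\rho(G)=(1+o(1))\sqrt{kn}$, and some $k$ vertices have $n-o(n)$ common neighbours.
\end{lemma}

\begin{proof}
Choose $s$ such that $K_{k+1,s}$ is not $\cF$-free. List the vertices in decreasing order of a Perron vector $x$, and let $S_i$ consist of those in positions $2^i,\ldots,2^{i+1}-1$. Put $\alpha_i=2^{i/2}\max_{v\in S_i}x_v$. For $i\geq1$ we have $\alpha_i^2\leq2\|x_{S_{i-1}}\|^2$, so $\sum_i\alpha_i^2\leq3$. Define
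$$\omega_i=2^{-3i/2}\max_{t\leq2^{i+1}}\ex(t,\cF),\qquad\sigma_l=\Big(\sum_{l/(k+1)<i\leq l}\omega_i^2\Big)^{1/2}.$$
The hypothesis gives $\omega_i^2=o(1/i)$, and hence $\sigma_l\to0$.

For $i\leq l$, split $S_l$ into $2^{l-i}$ sets of size at most $2^i$. This gives
\begin{equation}\label{eq8}
e(S_i,S_l)\leq2\omega_i2^{l+i/2}.
\end{equation}
Also, $d\leq k+\binom d{k+1}$ for every integer $d\geq0$, and any $k+1$ vertices have fewer than $s$ common neighbours. Therefore
\begin{equation}\label{eq9}
e(S_i,S_l)\leq k2^l+s2^{i(k+1)}\leq(k+s)2^l\qquad\text{if }i\leq l/(k+1).
\end{equation}

Fix $m$, and put $R=S_0\cup\cdots\cup S_{m-1}$ and $y=x-x_R$. Use \eqref{eq9} where it applies and \eqref{eq8} elsewhere. The Cauchy--Schwarz inequality in $i$ yields
$$y^TAy\leq2\sum_{m\leq i\leq l}\frac{\alpha_i\alpha_l\,e(S_i,S_l)}{2^{(i+l)/2}}\leq C\sum_{m\leq l\leq\log n}2^{l/2}\big(2^{-m/2}+\sigma_l\big)\leq\varepsilon_m\sqrt n ,$$
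where $C$ depends only on $k$ and $s$, and $\varepsilon_m\to0$ as $m\to\infty$.

Let $T_v=N(v)\cap R$ and $U=\{v\notin R:|T_v|\leq k\}$. The number of vertices outside $U$ is bounded in terms of $m$, $k$ and $s$. Let $\mu$ be the largest singular value of the $R\times U$ block of $A$. Since $2\|x_R\|\|y\|\leq1$, we have
$$\sqrt{k(n-k)}\leq\rho(G)\leq\mu+(\varepsilon_m+o(1))\sqrt n .$$
Let $b$ be the largest number of common neighbours of $k$ vertices. Then
$$\mu^4\leq\sum_{u,v\in U}|T_u\cap T_v|^2\leq(k-1)^2n^2+(2k-1)bn\leq k^2n^2 .$$
Letting $n\to\infty$ and then $m\to\infty$ proves both assertions.
\end{proof}

\begin{lemma}\label{lem3.2}
For every large $m$ there is a $K_{5,21}$-free graph $G_m$ with between $m$ and $3m$ vertices such that $\rho(G_m)^2\geq15m$ and every set of $t\geq2$ vertices spans $O(t^{3/2}/\sqrt{\log t})$ edges. The implied constant is absolute.
\end{lemma}

\begin{proof}
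Take disjoint sets $B$ and $W_i$, where $|B|=m$, $|W_i|=4^i$ and $\sqrt m\leq4^i\leq m$. There are $(\frac14+o(1))\log m$ such indices. Include each edge between $W_i$ and $B$ independently with probability
$$p_i=\frac{8}{2^i\sqrt{\log m}}\leq m^{-1/4}.$$
We check that each required property holds with probability tending to $1$.

By Chernoff's bound, all vertices of every $W_i$ have degree $(1+o(1))mp_i$. Hence
$$\rho(G_m)^2\geq\frac{\|A\one_B\|^2}m=(1+o(1))m\sum_i4^ip_i^2=(16+o(1))m .$$
The expected number of copies of $K_{5,21}$ is at most $(3m)^{26}m^{-105/4}=o(1)$.

The expected number of edges in a fixed $t$-set is at most
$t\sum_i\min\{t,4^i\}p_i\leq32t^{3/2}/\sqrt{\log m}$.
Put $L=200t^{3/2}/\sqrt{\log m}$. As $L$ is at least six times the expectation, the set spans $L$ or more edges with probability at most $2^{-L}$. For $t\geq\log^3m$ this is at most $m^{-200t}$, so a union bound covers all such sets. For $t<\log^3m$, the probability that some $t$-set spans at least $5t$ edges is at most
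$$(3m)^t(t^2m^{-1/4})^{5t}=(3t^{10}m^{-1/4})^t .$$
These probabilities have sum $o(1)$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm1.3}.}
Lemma \ref{lem3.1} gives the asymptotic formula. For a finite family it also supplies the hypotheses of Lemma \ref{lem2.6}, which gives $K_{k,n-k}$.

For the last assertion, let $\cF$ consist of all graphs that are not subgraphs of any $G_m$ from Lemma \ref{lem3.2}. Then $\ex(n,\cF)=O(n^{3/2}/\sqrt{\log n})$. The graphs $G_m$ have unbounded maximum degree and contain no $K_{5,21}$, so $1\leq k\leq4$. For $n=|V(G_m)|$ we obtain $\spex(n,\cF)^2\geq15m\geq(k+1)n$.
\hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary \ref{cor1.1}.}
Let $v_0v_1\cdots v_\ell$ be one of the paths of $\Theta=\Theta_{\ell,t}$, and let $P$ be the colour class containing $v_0$. It is a smallest colour class, so $|P|=k+1$.

Every edge $e$ of $\Theta$ is avoided by a matching covering $P$. Indeed, two of the paths, one containing $e$, form an even cycle with a perfect matching avoiding $e$. On the other paths, match each internal vertex of $P$ to its predecessor. Hence no $k$ vertices cover all but one of the edges of $\Theta$, and $S^+_{n,k}$ is $\Theta$-free.

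Faudree and Simonovits \cite{FaS} proved that $\ex(n,\Theta)=O(n^{1+1/\ell})$. By Theorem \ref{thm1.3}, a spectral extremal graph $G$ contains $K_{k,n-k}$. Both $P\setminus\{v_2\}$ and $(P\setminus\{v_2,v_4\})\cup\{v_3\}$ are independent $k$-sets in $\Theta$. Deleting the first leaves exactly two edges, which are adjacent. Deleting the second leaves exactly two edges, which are disjoint. So the large side of $K_{k,n-k}$ spans at most one edge of $G$. Thus $G\subseteq S^+_{n,k}$, and extremality forces equality.
\hfill$\Box$

\section{Concluding remarks}\label{se4}

We have solved Problem \ref{prob1} asymptotically for all $2$-bounded graphs and for all families with Tur\'an number $o(n^{3/2}/\sqrt{\log n})$, provided that $k\geq1$. We have not identified the extremal graphs when some $j<k$ attains the maximum in \eqref{lam}.

The example showing that Theorem \ref{thm1.3} is sharp is an infinite family. For a single graph, the exponent $3/2$ is still the limit, since $k(K_{2,3})=1$ and $\lambda(K_{2,3})=\sqrt2$. We do not know whether the logarithm is needed in that case.

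\begin{prob}
Let $F$ be a bipartite graph with $k=k(F)\geq1$ and $\ex(n,F)=o(n^{3/2})$. Must $\spex(n,F)=(1+o(1))\sqrt{kn}$?
\end{prob}

\begin{thebibliography}{99}\small
\bibitem{AKS} N. Alon, M. Krivelevich, B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003) 477--494.
\bibitem{BDT} J. Byrne, D.N. Desai, M. Tait, A general theorem in spectral extremal graph theory, arXiv:2401.07266.
\bibitem{CDT} S. Cioab\u{a}, D.N. Desai, M. Tait, The spectral even cycle problem, \emph{Comb. Theory} 4 (2024).
\bibitem{CL} D. Conlon, J. Lee, On the extremal number of subdivisions, \emph{Int. Math. Res. Not.} (2021) 9122--9145.
\bibitem{D} D.N. Desai, Spectral Tur\'an problems for intersecting even cycles, \emph{Linear Algebra Appl.} 683 (2024).
\bibitem{FZL} L. Fang, M. Zhai, H. Lin, Spectral extremal problem on $t$ copies of $\ell$-cycle, \emph{Electron. J. Combin.} 31 (2024).
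\bibitem{FaS} R.J. Faudree, M. Simonovits, On a class of degenerate extremal graph problems, \emph{Combinatorica} 3 (1983) 83--93.
\bibitem{F91} Z. F\"uredi, On a Tur\'an type problem of Erd\H{o}s, \emph{Combinatorica} 11 (1991) 75--79.
\bibitem{F96} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, \emph{J. Combin. Theory Ser. A} 75 (1996) 141--144.
\bibitem{FK} Z. F\"uredi, A. K\"undgen, Moments of graphs in monotone families, \emph{J. Graph Theory} 51 (2006) 37--48.
\bibitem{FS} Z. F\"uredi, M. Simonovits, The history of degenerate (bipartite) extremal graph problems, in: \emph{Erd\H{o}s Centennial}, Springer, 2013, 169--264.
\bibitem{GLMP} J. Gao, X. Liu, J. Ma, O. Pikhurko, Phase transition of degenerate Tur\'an problems in $p$-norms, preprint, 2024.
\bibitem{J} O. Janzer, Improved bounds for the extremal number of subdivisions, \emph{Electron. J. Combin.} 26 (2019) P3.3.
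\bibitem{KLS} P. Kuang, F. Liu, S. Sun, Y. Wang, J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.
\bibitem{MS} T.S. Motzkin, E.G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965) 533--540.
\bibitem{N1} V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, \emph{Linear Algebra Appl.} 432 (2010) 2243--2256.
\bibitem{N2} V. Nikiforov, A contribution to the Zarankiewicz problem, \emph{Linear Algebra Appl.} 432 (2010) 1405--1411.
\bibitem{TT} M. Tait, J. Tobin, Three conjectures in extremal spectral graph theory, \emph{J. Combin. Theory Ser. B} 126 (2017) 137--161.
\bibitem{ZL} M. Zhai, R. Liu, A spectral Erd\H{o}s--P\'osa theorem, arXiv:2208.02988.
\end{thebibliography}
\end{document}
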